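\documentclass{article}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EH}{Erd\H{o}s-Hajnal}
\newcommand{\compl}{{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\dhookfam}[1]{\mathcal{H}^2_{\geq #1}}

\title{A short proof for excluding hooks and their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Choromanski, Falik, Liebenau, Patel and Pilipczuk proved that a graph with no long induced double hook, and no complement of one, contains two vertex sets of linear size with either all edges or no edges between them. We give a short proof of this theorem. After the usual reduction to sparse graphs by R\"odl's theorem, it is a one-page induction whose hypothesis concerns just two sets of vertices. The same induction works for every caterpillar.
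\end{abstract}

\section{Introduction}

The \EH{} conjecture predicts that forbidding one induced subgraph forces a clique or an independent set of polynomial size, where Ramsey's theorem alone gives logarithmic size. To state it, write $\hom(G)$ for the size of a largest clique or independent set in $G$. For a graph $H$, or a family $\mathcal{F}$ of graphs, call $G$ \emph{$H$-free}, or \emph{$\mathcal{F}$-free}, if it has no induced copy of $H$, or of a member of $\mathcal{F}$.

\begin{conjecture}[\cite{eh1989}]
For each graph $H$ there is $\gamma>0$ such that all $H$-free graphs $G$ satisfy $\hom(G)\geq |V(G)|^{\gamma}$.
\end{conjecture}

A weaker form of the conjecture forbids the complement $H^\compl$ as well; see the survey~\cite{c2014}. Bousquet, Lagoutte and Thomass\'e~\cite{blt2015} proved this form for paths, and Choromanski, Falik, Liebenau, Patel and Pilipczuk~\cite{hooks} proved it for hooks. The \emph{$k$-hook} $H_k$ consists of a path $v_1\ldots v_{k+3}$ and a leaf attached to $v_{k+1}$.

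Both papers obtain a stronger conclusion. Two disjoint vertex sets $P,Q$ form an \emph{adjacent pair} if all edges between them are present, an \emph{anti-adjacent pair} if none is, and a \emph{homogeneous pair} in either case. A class of graphs has the \emph{strong \EH{} property} if, for some $\delta>0$, each of its members with $n\geq 2$ vertices has a homogeneous pair $(P,Q)$ with $|P|,|Q|\geq\delta n$. The \emph{double $k$-hook} $H_k^2$ consists of a path $v_1\ldots v_{k+6}$, a leaf attached to $v_3$, and a leaf attached to $v_{k+4}$. Put $\dhookfam{k}:=\{H_\ell^2,(H_\ell^2)^\compl : \ell\geq k\}$. The main theorem of~\cite{hooks} is the following.

\begin{theorem}[\cite{hooks}]\label{thm:main}
Let $k\geq 1$. Then the $\dhookfam{k}$-free graphs form a class with the strong \EH{} property.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. A \emph{caterpillar} is a tree consisting of a path and some leaves attached to it. Double hooks are caterpillars, and $\dhookfam{k}$ contains $H_k^2$ and its complement. Hence Theorem~\ref{thm:main} is a special case of the next statement, which is the one we prove.

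\begin{theorem}[\cite{lp2017,lpss2019}]\label{thm:cat}
Let $T$ be a caterpillar. Then the $\{T,T^\compl\}$-free graphs form a class with the strong \EH{} property.
\end{theorem}

\begin{corollary}\label{cor:hom}
For each caterpillar $T$, and in particular for $T=H_k$, there is $\gamma>0$ such that all $\{T,T^\compl\}$-free graphs $G$ satisfy $\hom(G)\geq |V(G)|^{\gamma}$.
\end{corollary}

Theorem~\ref{thm:cat} was found independently by Liebenau and Pilipczuk~\cite{lp2017} and by Seymour and Spirkl. Their joint paper~\cite{lpss2019} also covers subdivided caterpillars. Chudnovsky, Scott, Seymour and Spirkl~\cite{csss2020} later extended the theorem to all forests, by a considerably longer argument. Our contribution is therefore the proof and not the statements. The only result we use without proof is R\"odl's theorem~\cite{r1986}, on which all of these proofs rely.

\paragraph{Inspiration and methods.}
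As in~\cite{blt2015}, R\"odl's theorem reduces the problem to finding the tree in a graph with small degrees and no large anti-adjacent pair. The proof in~\cite{hooks} does this by analysing a large separator, which leads to modules and to the structure theory of claw-free Berge graphs.

The simplest earlier proof that we know is that of~\cite{lpss2019}. It starts with many disjoint blocks of vertices. At each step it grows a subset of one block until its neighbourhood covers a large part of another, and it cannot choose which block that will be. It therefore maintains a forest of partly built caterpillars, with a vertex set for each node. A rule selects the next block, and an exponential potential function shows that some caterpillar is eventually completed. All of this is used there even when no edge is subdivided. The version in~\cite{lp2017} runs a similar process inside an induction on the number of legs.

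We borrow the covering step from~\cite{lp2017,lpss2019}; Lemma~\ref{lem:cover} and Claim~\ref{cl:extend} are a minimal form of it. We dispense with the system of blocks, the forest, the selection rule and the potential. Instead we build one rooted caterpillar, a vertex at a time, and keep a large set $X$ of roots of its copies and a large set $R$ which the copies can touch only at their roots. This is a variant of the active hooks of~\cite{hooks}, with many copies in place of one and with no connectivity requirement.

The new step is the way in which a leaf is added at the root. We apply the induction hypothesis a second time, inside $R$. (A second application inside the remaining set also occurs in~\cite{hooks}, where it supplies the second hook.) Either we can take the leaves from the part of $R$ that holds the new copies, or we obtain two interchangeable sets of roots. In the latter case it does not matter which set is covered first: that one receives the leaves, and the other becomes the new $R$.

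\paragraph{Structure.}
Section~\ref{sec:prelims} contains the notation and the covering lemma. In Section~\ref{sec:big} we state the inductive result, Theorem~\ref{thm:tech}, and deduce the results above from it. We prove it in Section~\ref{sec:proof} and comment on the constants in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and $v(G):=|V(G)|$. For $Z\se V(G)$, the subgraph induced by $Z$ is $G[Z]$, the set of vertices outside $Z$ with a neighbour in $Z$ is $N(Z)$, and $N[Z]:=Z\cup N(Z)$.

\medskip
\noindent
{\bf Rooted caterpillars.}
Let $T$ be a rooted tree, and attach a new leaf to its root. We call the resulting tree $T^+$ if the root stays where it was, and $T^\uparrow$ if the new vertex becomes the root. A \emph{rooted caterpillar} is a rooted tree obtained from a single vertex by a sequence of these two operations. Every caterpillar can be rooted in this way: walk along its path using $T\mapsto T^\uparrow$, and at each vertex add the leaves using $T\mapsto T^+$.

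\medskip
\noindent
{\bf Coherent graphs.}
Adapting a term from~\cite{csss2020}, for a positive integer $t$ we call a graph \emph{$t$-coherent} if its maximum degree is at most $t$ and it has no anti-adjacent pair $(P,Q)$ with $|P|,|Q|\geq t$. Every induced subgraph of a $t$-coherent graph is $t'$-coherent for every integer $t'\geq t$.

\begin{lemma}\label{lem:cover}
Let $m$ be a positive integer, and let $A,B$ be disjoint vertex sets in a $t$-coherent graph, with $|A|\geq t$ and $|B|\geq m+t$. Then some $Z\se A$ satisfies $m\leq |B\cap N(Z)|<m+t$.
\end{lemma}

\begin{proof}
The pair $(A,B\sm N(A))$ is anti-adjacent, so $|B\sm N(A)|<t$ and $|B\cap N(A)|\geq m$. Take a minimal $Z\se A$ with $|B\cap N(Z)|\geq m$, and any $z\in Z$. Then $Z\sm\{z\}$ has fewer than $m$ neighbours in $B$, and $z$ has at most $t$.
\end{proof}

\section{Caterpillars have the strong \EH{} property}\label{sec:big}

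We use R\"odl's theorem~\cite{r1986} in the following form. Fox and Sudakov~\cite{fs2008} gave a proof with better constants.

\begin{theorem}[\cite{r1986}]\label{thm:rodl}
For each graph $H$ and each $0<\eps<1/2$ there is $\delta_0>0$ with the following property. Every $H$-free graph $G$ has an induced subgraph $G_0$ with $v(G_0)\geq\delta_0 v(G)$ such that $G_0$ or $G_0^\compl$ has at most $\eps\binom{v(G_0)}{2}$ edges.
\end{theorem}

In the sparse graph that this provides, we look for the following structure.

\begin{definition}\label{def:pair}
Let $T$ be a rooted tree. A \emph{$T$-pair} in a graph $G$ is a pair $(X,R)$ of disjoint vertex sets such that every $x\in X$ is the root of an induced copy $T_x$ of $T$ in $G$ whose non-root vertices all lie outside $N[R]$.
\end{definition}

Nothing is required of the way in which different copies $T_x$ meet each other, or of the edges between $X$ and $R$.

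\begin{theorem}\label{thm:tech}
For each rooted caterpillar $T$ there is an integer $c\geq 2$ such that, for every positive integer $t$, every $t$-coherent graph with at least $ct$ vertices has a $T$-pair $(X,R)$ with $|X|,|R|\geq t$. In particular, every such graph contains an induced copy of $T$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. The two deductions below are standard; compare~\cite{blt2015} for the first and~\cite{apprs2005} for the second.

\begin{proof}[Proof of Theorems~\ref{thm:cat} and~\ref{thm:main}]
Root $T$ so that it is a rooted caterpillar, and take $c$ from Theorem~\ref{thm:tech}. Take $\delta_0$ from Theorem~\ref{thm:rodl} with $H=T$ and $\eps=1/(4c)$, and set $\delta:=\delta_0/(4c)$.

Let $G$ be a $\{T,T^\compl\}$-free graph with $n\geq 2$ vertices. Both the hypothesis and the desired conclusion are invariant under complementation. So we may assume that $G$ has an induced subgraph $G_0$ with $n_0\geq\delta_0 n$ vertices and average degree at most $n_0/(4c)$. Put $t:=\lfloor n_0/(2c)\rfloor$. If $t=0$, then $\delta n<1$, and any two vertices of $G$ give the required pair.

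Suppose that $t\geq 1$. At most half of the vertices of $G_0$ have degree greater than $n_0/(2c)$. Deleting them leaves a $T$-free graph with at least $n_0/2\geq ct$ vertices and maximum degree at most $t$. By Theorem~\ref{thm:tech} this graph is not $t$-coherent. Hence it has an anti-adjacent pair $(P,Q)$ with $|P|,|Q|\geq t\geq n_0/(4c)\geq\delta n$. This proves Theorem~\ref{thm:cat}, and the case $T=H_k^2$ gives Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Let $f(G)$ be the product of the clique number and the independence number of $G$. For a homogeneous pair $(P,Q)$ we have $f(G)\geq f(G[P])+f(G[Q])$, since on $G[P\cup Q]$ one of these two parameters is the sum of its values on the two sides and the other is their maximum. Take $0<\delta\leq 1/2$ from Theorem~\ref{thm:cat}, and define $\gamma>0$ by $2\delta^{2\gamma}=1$. By induction on $n$, every $\{T,T^\compl\}$-free graph $G$ with $n\geq 1$ vertices has $f(G)\geq n^{2\gamma}$: this is clear for $n=1$, and for $n\geq 2$ we get $f(G)\geq 2(\delta n)^{2\gamma}=n^{2\gamma}$. Finally, $\hom(G)^2\geq f(G)$.
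\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:proof}

We use induction on $v(T)$. If $T$ is a single vertex, then any two disjoint sets form a $T$-pair, and $c=2$ works. Assume now that the theorem holds for $T$ with constant $c$. We show that it holds for $T^\uparrow$ with constant $3c$ and for $T^+$ with constant $4c^2$. Let $G$ be a $t$-coherent graph. All neighbourhoods below are taken in $G$.

\subsection{Extending the copies}

\begin{claim}\label{cl:extend}
Let $(X,R)$ be a $T$-pair in $G$.
\begin{itemize}
\item[$(a)$] If $Z\se X$, then $(R\cap N(Z),\,R\sm N[Z])$ is a $T^\uparrow$-pair.
\item[$(b)$] If $Z\se R$, then $(X\cap N(Z),\,R\sm N[Z])$ is a $T^+$-pair.
\end{itemize}
\end{claim}

\begin{proof}
Let $xy$ be an edge with $x\in X$ and $y\in R$. Then $y$ is not in $T_x$, and $x$ is its only neighbour in $T_x$. So $V(T_x)\cup\{y\}$ induces a copy of $T^\uparrow$ when rooted at $y$, and a copy of $T^+$ when rooted at $x$. In $(a)$, given the root $y\in R\cap N(Z)$, choose its neighbour $x$ in $Z$. In $(b)$, given the root $x\in X\cap N(Z)$, choose its neighbour $y$ in $Z$. In both cases the non-root vertices are those of $T_x-x$ and one vertex of $Z$. None of them belongs to $R\sm N[Z]$ or has a neighbour there.
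\end{proof}

\subsection{Moving the root}\label{sec:root}

Suppose that $v(G)\geq 3ct$. The induction hypothesis, with $3t$ in place of $t$, gives a $T$-pair $(X,R)$ with $|X|,|R|\geq 3t$. By Lemma~\ref{lem:cover} there is $Z\se X$ with $t\leq|R\cap N(Z)|<2t$. Both sets of the $T^\uparrow$-pair in Claim~\ref{cl:extend}$(a)$ then have size at least $t$, as required.

\subsection{Adding a leaf}

Suppose that $v(G)\geq 4c^2t$. The induction hypothesis, with $4ct$ in place of $t$, gives a $T$-pair $(X_1,R_1)$ in $G$ with $|X_1|,|R_1|\geq 4ct$. Applied again, to $G[R_1]$ and with $4t$ in place of $t$, it gives a $T$-pair $(X_2,R_2)$ in $G[R_1]$ with $|X_2|,|R_2|\geq 4t$. The non-root vertices of the copies for this second pair all lie in
\[
Y:=R_1\sm N[R_2].
\]

\medskip
\noindent
{\bf Case 1: $|X_1\cap N(Y)|\geq t$.}
By Claim~\ref{cl:extend}$(b)$, $(X_1\cap N(Y),\,R_1\sm N[Y])$ is a $T^+$-pair. Its second set contains $R_2$, so both sets have size at least $t$.

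\medskip
\noindent
{\bf Case 2: $|X_1\cap N(Y)|<t$.}
Put $X_1':=X_1\sm N(Y)$. The sets $X_1',X_2,R_2$ are pairwise disjoint, and each has size at least $4t$ because $c\geq 2$. Moreover,
\begin{equation}\label{eq:sym}
(X_1',\,X_2\cup R_2)\quad\text{and}\quad(X_2,\,X_1'\cup R_2)\quad\text{are both $T$-pairs in $G$.}
\end{equation}
The first is a $T$-pair because $X_1'\se X_1$ and $X_2\cup R_2\se R_1$. The second is a $T$-pair because $Y$ is disjoint from both $N[X_1']$ and $N[R_2]$.

By Lemma~\ref{lem:cover} there is $Z\se R_2$ with
\[
2t\leq|(X_1'\cup X_2)\cap N(Z)|<3t.
\]
By the lower bound, one of $X_1',X_2$ has at least $t$ vertices in $N(Z)$. Call it $U$, and call the other $W$. Since $W$ is disjoint from $Z$, the upper bound gives $|W\sm N[Z]|>4t-3t=t$. By~\eqref{eq:sym} we may apply Claim~\ref{cl:extend}$(b)$ to $(U,W\cup R_2)$. This gives the $T^+$-pair
\[
\bigl(U\cap N(Z),\ (W\cup R_2)\sm N[Z]\bigr),
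\]
in which both sets have size at least $t$. The proof of Theorem~\ref{thm:tech} is complete.\qed

\section{Conclusions}\label{sec:concl}

The shorter proof still needs only polynomial sparsity for double hooks. Indeed, $j$ consecutive moves of the root cost a factor of only $2j+1$. To see this, start with a $T$-pair whose sets have size at least $(2j+1)t$, and repeat the choice of $Z$ from Section~\ref{sec:root} $j$ times. Each round gives at least $t$ new roots and removes fewer than $2t$ vertices from $R$. The tree $H_k^2$ is built by two moves, a leaf, $k+1$ moves, a leaf and two more moves. So Theorem~\ref{thm:tech} holds for it with $c=O(k^2)$, and Theorem~\ref{thm:rodl} is needed only with $\eps$ of order $k^{-2}$.

Our induction does not recover the results for subdivided caterpillars~\cite{lpss2019} or for forests~\cite{csss2020}. In Case~1 a root in $X_1$ may have several neighbours in a copy inside $R_1$, and so we can attach a single vertex to it but not a larger tree. We do not know whether a modification of this case gives an equally short proof for all forests.

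\end{document}
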